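\documentclass[preprint,prb,tightenlines]{revtex4}
\usepackage{amsmath,bm}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\begin{document}
\title{On the spin-Hall effect at rough boundaries in systems with Rashba spin-orbit interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We investigate the current-induced magnetization at an impenetrable, non-magnetic edge of a disordered two-dimensional electron gas with linear Rashba interaction. We allow for a general class of rough edges and for any ratio $q$ of the mean free path to the spin precession length. Within the quasiclassical kinetic equation we prove that the out-of-plane magnetization vanishes identically if and only if the edge is specular. For $q\ll1$ we derive the source term which roughness adds to the boundary conditions of the spin-diffusion equations, and we obtain its coefficient in closed form for a diffuse edge. For $q\gg1$ we find the limiting profile at a diffuse edge exactly. It is of the same order as the current-induced polarization in the bulk.
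\end{abstract}
\maketitle

\section{Introduction}
A current polarizes a disordered Rashba electron gas in its plane\cite{Edelstein}, but it drives no stationary spin-Hall current in the bulk\cite{Mishchenko,Dimitrova}. Whether an out-of-plane magnetization appears at the edges is therefore decided by the boundary conditions. As usual in this context, we call such a magnetization the spin-Hall effect.

Consider the half plane $y>0$ with a current along $x$, so that the spin density in the bulk is $S_0{\bm e}_y$. Extending the method of Ref.[\onlinecite{Galitski}], Bleibaum\cite{Bleibaum} derived the hard-wall conditions
\begin{equation}\label{I1}
-D\partial_yS_y-\frac{D}{L_s}S_z=0,\qquad
-D\partial_yS_z+\frac{D}{L_s}(S_y-S_0)=0 .
\end{equation}
Here $D$ is the diffusion constant and $L_s$ the precession length, which is assumed to be much larger than the mean free path $l$. The bulk solution satisfies Eq.(\ref{I1}), so the spin-Hall effect is absent. The same conditions were used in Ref.[\onlinecite{Malshukov}] and were confirmed with a kinetic equation in Ref.[\onlinecite{Tserkovnyak}].

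Later work has widened this conclusion. It also holds for smooth confinement\cite{Raimondi}. For $l\gg L_s$ a finite effect was proposed in Ref.[\onlinecite{Sonin}], but Khaetskii and Sukhorukov\cite{KS} showed that its smooth part cancels for short-range impurities, which leaves only Friedel oscillations\cite{Zyuzin}. Finite effects are known for impurities of finite range\cite{Khaetskii} and for transmitting interfaces\cite{Bauer,Tserkovnyak}.

All of these null results concern walls which conserve the tangential momentum. Real edges are rough. Spin accumulation at rough boundaries has been studied for other mechanisms and systems\cite{Zhou,Shumilin,Glazov}, but we know of no solution for the Rashba gas. At first sight roughness should not matter there. Eq.(\ref{I1}) only says that no spin flows into the wall, and this remains true at a rough non-magnetic edge.

We show that roughness nevertheless always restores the effect. In the bulk the precession of the polarization $S_0$ is balanced by a spin-dependent Lorentz force, which acts on the drifting electrons. A rough edge removes drift without removing spin and so upsets this balance. In Sec.~III we calculate the resulting correction to Eq.(\ref{I1}). In Sec.~IV we prove, for every value of $l/L_s$, that only the specular edge has $S_z\equiv0$. In Sec.~V we solve the diffuse edge for $l\gg L_s$, where $S_z/S_0$ contains no small parameter.

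\section{Basic equations}
We use the Hamiltonian
\begin{equation}
H=\frac{{\bm p}^2}{2m}+N(\sigma_xp_y-\sigma_yp_x)+V({\bm x}),
\end{equation}
with short-range disorder $V$ and scattering time $\tau$. We put $l=v_F\tau$, $L_s=\hbar/2mN$ and $q=l/L_s>0$, and we work to leading order in $N/v_F$ and $1/k_Fl$ at fixed $q$. The current is driven by a weak force $F{\bm e}_x$ or, equivalently, by a density gradient $\partial_xn=-2\nu F$, where $\nu$ is the density of states per spin. Then $S_0=2\nu N\tau F$.

The direction of motion is ${\bm v}=(c,\mu,0)$ with $c=\cos\theta$ and $\mu=\sin\theta$, and ${\bm t}=(-\mu,c,0)$. The indices $v$ and $t$ denote components along these vectors. We write $\av{\cdot}=\int_0^{2\pi}d\theta/2\pi$ and $\av{\cdot}_+=\int_0^{\pi}d\theta/2\pi$. A hat denotes the Laplace transform $\int_0^\infty dy\,e^{-py}$. The coordinate $y$ is measured in units of $l$, except in formulas containing $L_s$.

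In this regime the distribution of the kinematic momentum obeys the covariant Boltzmann equation of Ref.[\onlinecite{Gorini}], Eqs.(37) and (38), which is valid for arbitrary $q$. Its collision integral is that of spinless particles. The Rashba term enters through the precession $\dot{\bm\sigma}=-(v_F/L_s)M{\bm\sigma}$ and through the Lorentz force $\dot\theta=-(2mN^2/\hbar)\sigma_z$. Here $M$ is the antisymmetric matrix defined by $M{\bm s}=s_z{\bm v}-s_v{\bm e}_z$. We write the deviation from the Fermi function $f_0$ as $-f_0'Fl\,[g+(N/v_F){\bm s}\cdot{\bm\sigma}]$. Then ${\bm S}=S_0\av{\bm s}$ and
\begin{equation}\label{H1}
\cL g=\av g+c,\qquad
(\cL+qM){\bm s}=\av{\bm s}+q\,{\bm e}_z\partial_\theta g,\qquad
\cL=\mu\partial_y+1 .
\end{equation}

We assume that the edge potential is spin independent and that its structure has a scale much smaller than $l$ and $L_s$. On this scale a local spin rotation removes the Rashba term to leading order\cite{Aleiner}, so the edge scatters all components of the distribution alike. For $0<\theta<\pi$ let $f^{\rm out}=f(0,\theta)$ and $f^{\rm in}=f(0,-\theta)$. Then
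\begin{equation}\label{H2}
g^{\rm out}=Rg^{\rm in},\qquad {\bm s}^{\rm out}=R{\bm s}^{\rm in}.
\end{equation}
Eqs.(\ref{H1}) and (\ref{H2}) define our model. We require that the edge is reciprocal and, on average, mirror symmetric. Thus $R$ preserves positivity, satisfies $R1=1$, is symmetric in the scalar product $\av{\mu f_1f_2}_+$ and commutes with $\theta\to\pi-\theta$. It follows that $R$ conserves the flux and is a contraction in this scalar product. We also require
\begin{equation}\label{H3}
Rc=[1-a(\mu)]c,\qquad a\geq0,
\end{equation}
with a Lipschitz function $a$. This function is the mean fraction of tangential momentum lost in a reflection. The mean square change of $c$ in a reflection is $2\pi\av{\mu c(1-R)c}_+=2\pi\av{a\mu c^2}_+$. Hence $a\equiv0$ holds only for the specular edge $R=1$. An example is the Fuchs edge\cite{Fuchs}, $Rf=(1-a)f+a\pi\av{\mu f}_+$ with constant $a\leq1$. It is called diffuse for $a=1$.

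The charge equation is solved by
\begin{equation}
g=c+h,\qquad h=-ac\,e^{-y/\mu}\quad(\mu>0),\qquad h=0\quad(\mu<0).
\end{equation}
The function $j=\av{ch}$ describes the deficit of current near the edge. Since $M{\bm e}_y={\bm e}_z\partial_\theta c$, the deviation ${\bm u}={\bm s}-{\bm e}_y$ satisfies
\begin{equation}\label{H4}
(\cL+qM){\bm u}={\bm U}+q\,{\bm e}_z\partial_\theta h,\qquad
{\bm U}=\av{\bm u},\qquad {\bm u}^{\rm out}=R{\bm u}^{\rm in}.
\end{equation}
We show in Sec.~IV that there is exactly one solution with square integrable ${\bm U}$. By mirror symmetry $u_x$ is odd in $c$, so $U_x=0$. The spin currents $J_i=\av{\mu u_i}$ and the torque $T=\av{u_v}$ obey
\begin{equation}\label{H5}
J_y'=-qJ_z,\qquad J_z'=qT,\qquad J_y(0)=J_z(0)=0 .
\end{equation}

\section{The boundary conditions}
For $q\ll1$ we use the matched expansion familiar from rarefied gases\cite{Sone} and keep its leading terms. The solution is the sum of an outer part, which varies on the scale $1/q$, and a Knudsen layer, which decays on the scale 1. Each part satisfies the differential equations in (\ref{H5}).

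The outer part is ${\bm u}={\bm U}-\mu{\bm U}'-qM{\bm U}+\dots$. It has $J_y=-(U_y'+qU_z)/2$, $J_z=-(U_z'-qU_y)/2$ and $T=-U_y'/2-qU_z$, which gives the usual diffusion equations
\begin{equation}\label{B1}
U_y''+2qU_z'-q^2U_y=0,\qquad U_z''-2qU_y'-2q^2U_z=0 .
\end{equation}
Its anisotropy excites a layer of size $qU$. By Eq.(\ref{H5}) that layer carries currents of order $q^2U$ only, which we can drop.

The layer driven by $h$ begins with $u_z=q\varphi$ and $u_{x,y}=q^2\chi_{x,y}$, where
\begin{equation}\label{B2}
\cL\varphi=\Phi+\partial_\theta h,\qquad
\cL\chi_x=-c\varphi,\qquad
\cL\chi_y=\av{\chi_y}-\mu\varphi,\qquad \Phi=\av\varphi .
\end{equation}
These functions obey the edge condition. They decay at infinity, since constants belong to the outer part. Averaging gives $\av{\mu\varphi}=\av{\mu\chi_y}=0$, so the torque in the layer is $q^2\av{c\chi_x}$. At the edge the layer therefore carries the currents $J_y=O(q^4)$ and $J_z=-q^3\Gamma$, where
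\begin{equation}
\Gamma=\int_0^\infty dy\av{c\chi_x}.
\end{equation}
The outer currents must cancel them. In ordinary units, with $D=v_Fl/2$, we obtain
\begin{equation}\label{B3}
-D\partial_yS_y-\frac{D}{L_s}S_z=0,\qquad
-D\partial_yS_z+\frac{D}{L_s}(S_y-S_0)=2\Gamma\,\frac{l^2}{L_s^2}\,\frac{D}{L_s}S_0 .
\end{equation}
These conditions replace Eq.(\ref{I1}). Corrections to the coefficients on their left sides multiply ${\bm S}-S_0{\bm e}_y=O(q^2)$ and are of higher order. The decaying solution of Eqs.(\ref{B1}) and (\ref{B3}) is
\begin{equation}\label{B4}
\begin{pmatrix}S_y-S_0\\ S_z\end{pmatrix}
=\frac{2\Gamma q^2S_0}{{\rm Im}\,\kappa}\,{\rm Im}\left[
\begin{pmatrix}-\kappa^3\\ 1+\kappa^2\end{pmatrix}e^{-\kappa y/L_s}\right],
\end{equation}
where $\kappa$ is the root of $\kappa^4+\kappa^2+2=0$ in the first quadrant.

To calculate $\Gamma$ we take moments of Eq.(\ref{B2}):
\begin{gather*}
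\av{\mu^2\varphi}'=-j,\qquad
\av{\mu^3\varphi}'+\av{\mu^2\varphi}-\Phi/2=-2\av{\mu ch},\\
\av{\mu c\chi_x}'+\av{c\chi_x}=\av{\mu^2\varphi}-\Phi .
\end{gather*}
Let $A=\av{a\mu^2c^2}_+$ and $B=\av{\mu^3(R-1)\varphi^{\rm in}}_+$. Integration over $y$ gives, in turn,
\[
\int_0^\infty dy\av{\mu^2\varphi}=-A,\qquad \hat\Phi(0)=-6A-2B,\qquad
\Gamma=5A+2B-\av{a\mu c\chi_x^{\rm in}}_+ .
\]
In the last step we used Eq.(\ref{H3}) and the symmetry of $R$. Integration along incoming trajectories gives $\mu\varphi^{\rm in}=\hat\Phi(1/\mu)$ and $\chi_x^{\rm in}=c\mu^{-2}\hat\Phi'(1/\mu)=-\partial_\theta(\mu\varphi^{\rm in})$. Hence
\begin{equation}\label{B5}
\Gamma=5\av{a\mu^2c^2}_++2B-\av{\mu\varphi^{\rm in}\,\partial_\theta(a\mu c)}_+ .
\end{equation}
The last two terms are of second order in $R-1$, so the first term is the result for a weakly rough edge. For the Fuchs edge the terms containing $\av{\mu^3\varphi^{\rm in}}_+$ cancel. Using $\av\mu_+=1/\pi$ and $\av{\mu^3}_+=2/(3\pi)$ we find
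\begin{equation}\label{B6}
\Gamma=a\left(\frac5{16}+\frac{w}{3\pi}\right),\qquad w=\pi\av{\mu\varphi^{\rm in}}_+ .
\end{equation}

We first bound $w$ for all $0<a\leq1$. Let $\zeta=y-\mu+\xi$, with bounded $\xi$, solve $\cL\zeta=\av\zeta\equiv Z$ and $\zeta^{\rm out}=(1-a)\zeta^{\rm in}$. Then $\xi^{\rm out}=(2-a)\mu+(1-a)\xi^{\rm in}$, and iteration with the maximum principle gives $0\leq\xi\leq(2-a)/a$. The flux of $\zeta$ is $-1/2$, so $a\av{\mu\zeta^{\rm in}}_+=1/2$. The function $\av{\mu\varphi(y,\theta)\zeta(y,-\theta)}$ therefore equals $w/2$ at the edge. Its derivative is $-\av{h\,\partial_\theta\zeta(y,-\theta)}$. Inserting $\zeta(y,-\theta)=\int_0^\infty dx\,e^{-x}Z(y+\mu x)$ for $\mu>0$ and integrating over $y$ we obtain
\[
w=-a\av{c^2\int_0^\infty dy\,(y/\mu)^2e^{-y/\mu}Z'(y)}_+ ,\qquad Z'=1+\av\xi' .
\]
The weight $(y/\mu)^2e^{-y/\mu}$ has a single maximum, of height $4e^{-2}$. Integration by parts thus gives $|w+2a/(3\pi)|\leq(2-a)e^{-2}$, so that
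\begin{equation}\label{B7}
0.27\,a<\Gamma<0.35\,a .
\end{equation}

For the diffuse edge we determine $w$ by the Wiener-Hopf method. We need
\begin{equation}\label{B8}
X(p)=\sqrt{2(1+p)}\,\exp\av{\ln(1+p\mu)}_+ ,
\end{equation}
which is, up to a change of variable and a factor $p$, the known $H$-function of the two-dimensional Milne problem\cite{dEon}. It is analytic and non-zero for ${\rm Re}\,p>-1$ and behaves like $p$ at infinity. With $\gamma=\sqrt{1-p^2}$ we have $\av{\ln(1+p\mu)}=\ln[(1+\gamma)/2]$, so $X(p)X(-p)=\gamma(1+\gamma)$. Moreover
\[
X(0)=\sqrt2,\qquad \frac{X'(0)}{X(0)}=\frac12+\frac1\pi,\qquad X(1)=\sqrt2\,e^{2G/\pi},
\]
where $G$ is Catalan's constant.

Since now $\varphi^{\rm out}=w$, the transform of Eq.(\ref{B2}) reads
\[
\left(1-\frac1\gamma\right)\hat\Phi=w\av{\frac{\mu}{1+p\mu}}_+
-p\av{\frac{\mu c^2}{(1+p\mu)^3}}_+-\av{\frac{\mu\varphi^{\rm in}}{1-p\mu}}_+ .
\]
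Extended to the full circle, the first two terms become $w(1-\gamma^{-1})/p$ and $\gamma^{-3}/2+(1-\gamma^{-1})/p^2$. The remainder $Q(p)$ is analytic for ${\rm Re}\,p<1$ and vanishes at infinity in the left half plane. Using $1-\gamma^{-1}=-p^2/[X(p)X(-p)]$ we obtain
\[
\frac1{X(p)}\left[p^2\hat\Phi-wp-1+\frac{p^2}{2(1-p^2)}\right]
=-X(-p)\left[\frac1{2(1-p^2)}+Q(p)\right].
\]
The left side is analytic in the right half plane, except for a pole at $p=1$. The right side is analytic in the left half plane, except for a pole at $p=-1$. Both are $o(p)$ at infinity. By Liouville's theorem they equal
\[
{\rm const}+\frac{1}{4X(1)(1-p)}-\frac{X(1)}{4(1+p)} .
\]
Comparing derivatives at $p=0$ we find
\begin{equation}\label{B9}
w=\frac12+\frac1\pi-\frac{e^{2G/\pi}}2-\frac{e^{-2G/\pi}}4\approx-0.217,
\qquad \Gamma=\frac5{16}+\frac w{3\pi}\approx0.289 .
\end{equation}

\section{On the absence of the spin-Hall effect}
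We now drop the assumption $q\ll1$ and prove the following statement.

{\it For every $q>0$ and every edge of the class defined in Sec.~II, Eq.(\ref{H4}) has exactly one solution with square integrable ${\bm U}$. This solution has $S_z\equiv0$ if and only if the edge is specular.}

We begin with existence and uniqueness. Let ${\bm u}^0$ be the solution of Eq.(\ref{H4}) with the term ${\bm U}$ omitted. It vanishes for $\mu<0$ and at $y=0$. For $\mu>0$ it is bounded by a constant times $(y/\mu+y^2/\mu^3)e^{-y/\mu}$, so $\av{|{\bm u}^0|}$ is bounded and decays exponentially. For square integrable ${\bm f}(y)$ let ${\bm u}_f$ be the decaying solution of $(\cL+qM){\bm u}_f={\bm f}$ with the edge condition, and put $\cK{\bm f}=\av{{\bm u}_f}$. Then Eq.(\ref{H4}) is equivalent to ${\bm U}=\cK{\bm U}+\av{{\bm u}^0}$. It suffices to show that $\|\cK\|<1$ in the norm $\|\cdot\|^2=\int dy\av{|\cdot|^2}$.

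Since $M$ is antisymmetric and $R$ is a contraction, multiplication by ${\bm u}_f$ and integration give
\begin{equation}\label{D1}
\|{\bm u}_f\|^2\leq\int dy\,{\bm f}\cdot\av{{\bm u}_f},\qquad\mbox{hence}\qquad
\|{\bm f}-{\bm u}_f\|^2\leq\|{\bm f}\|^2-\|\cK{\bm f}\|^2 .
\end{equation}
Thus $\|\cK\|\leq1$. If equality held, there would be a sequence with $\|{\bm f}\|=1$ and ${\bm f}-{\bm u}_f\to0$ in $L^2(dy)$ for almost every $\theta$. Choose $-1<\mu<0$ such that this is true for both signs of $c$. For such $\mu$ the operator $\cL$ has a bounded inverse, and we put $\bar{\bm f}=\cL^{-1}{\bm f}$. Applying $1+qM\cL^{-1}$ to ${\bm f}-{\bm u}_f$ gives ${\bm f}-\bar{\bm f}+qM\bar{\bm f}\to0$. The part odd in $c$ gives $\bar f_x,\bar f_z\to0$. The even part then gives $f_x\to0$, $f_y-\bar f_y\to0$ and $f_z-q\mu\bar f_y\to0$. Applying $\cL^{-1}$ to the last two relations we get $\bar f_y\to0$. So ${\bm f}\to0$, which is a contradiction.

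For the specular edge $h=0$, and uniqueness gives ${\bm S}=S_0{\bm e}_y$. This covers the null results of Refs.[\onlinecite{Bleibaum,KS}] and all intermediate values of $q$.

For the converse we assume $U_z\equiv0$. We show that this fixes the torque in terms of $a$, and that the result contradicts Eq.(\ref{H5}) unless $a\equiv0$. Since $\cL h=0$ and $\cL\partial_\theta h=-c\partial_yh$, the vector
\begin{equation}\label{D2}
{\bm u}^p=-{\bm v}\,\partial_\theta h-{\bm e}_z\frac cq\,\partial_yh
\end{equation}
satisfies $(\cL+qM){\bm u}^p=q{\bm e}_z\partial_\theta h$. Its averages are $\av{u^p_v}=0$, $\av{u^p_y}=j$ and $\av{u^p_z}=-j'/q$. With $\psi_\pm=(u_v-u^p_v)\mp i(u_z-u^p_z)$ and $z_\pm=1\pm iq$, Eq.(\ref{H4}) becomes
\begin{equation}\label{D3}
(\mu\partial_y+z_\pm)\psi_\pm=\mu U_y\mp iU_z,\qquad \cL u_t=cU_y .
\end{equation}
We transform and average these equations. For the last one we also use $U_y=\av{\mu u_v}+\av{cu_t}$ and $\av{\mu u_v}'+T+qU_z=0$. For $U_z\equiv0$ we obtain
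\begin{align}
\hat T&=k_\pm\hat U_y+C_\pm\pm iI/q,\label{D4}\\
\hat T&=-p(1-k_0)\hat U_y+pC_0+\av{\mu u_v}_{y=0}.\label{D5}
\end{align}
Here
\begin{gather*}
k_\pm=\av{\frac\mu{z_\pm+p\mu}}=\frac{1-\gamma_\pm^{-1}}p,\qquad
\gamma_\pm=\sqrt{1-p^2/z_\pm^2},\qquad
k_0=\av{\frac{c^2}{1+p\mu}}=\frac1{1+\gamma},\\
C_\pm=\av{\frac{\mu\psi_\pm(0,\theta)}{z_\pm+p\mu}},\qquad
C_0=\av{\frac{\mu c\,u_t(0,\theta)}{1+p\mu}},\qquad
I=\av{\frac{ac^2}{1+p\mu}}_+ .
\end{gather*}
All numerators are integrable in $\theta$. So all these functions are analytic in the plane cut along the six rays $\pm z[1,\infty)$ with $z=1,z_+,z_-$.

The two equations (\ref{D4}) continue $\hat U_y$ and $\hat T$ into the cut plane. They give
\begin{equation}\label{D6}
\hat T=\frac{k_+C_--k_-C_+}{k_+-k_-}+\rho I,\qquad
\rho(p)=\frac1{iq}\,\frac{k_++k_-}{k_+-k_-}.
\end{equation}
The denominator causes no poles, because
\[
\frac{k_\pm}{k_+-k_-}=\frac{(\gamma_\pm-1)\,\gamma_\mp\,(\gamma_++\gamma_-)}{p^2\,(z_-^{-2}-z_+^{-2})}.
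\]
These ratios are analytic in the cut plane, have no cut on the real axis and are $O(1+|p|)$.

The three cuts in the right half plane are absent from $\hat T$, since $T$ is square integrable. Near the ray $-z_+[1,\infty)$ we may instead solve Eq.(\ref{D5}) together with the lower equation (\ref{D4}). Their coefficients are analytic there. Their determinant $k_-+p(1-k_0)$ grows like $p$ and so is not identically zero. Hence $\hat T$ is meromorphic near this ray. If we approach a point of the ray at right angles, dominated convergence shows that $C_+$ is $o(1/d)$, where $d$ is the distance. By Eq.(\ref{D6}) the same is true of $\hat T$, which excludes poles. The ray $-z_-[1,\infty)$ is treated in the same way.

Only the cut $(-\infty,-1]$ of the term $\rho I$ remains. Put $\lambda(\mu)=ac^2\rho(-1/\mu)$, so that $\mu\lambda$ is bounded. The function
\[
P(p)=\hat T+p\av{\frac{\mu\lambda}{1+p\mu}}_+
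\]
is entire, because $\rho(p)+p\mu\rho(-1/\mu)$ vanishes at $p=-1/\mu$. It is bounded by a constant times $(1+|p|)/\min_z|\sin\arg(p/z)|$. The logarithm of the denominator is integrable on circles, so the Poisson-Jensen inequality shows that $P$ is a polynomial. For $p\to+\infty$ we have $\hat T\to0$ and $P=o(p)$. Thus $P$ is constant.

Eq.(\ref{H5}) gives $q^2\hat T=-p^2\hat J_y$. Since $J_y$ is square integrable, $\hat T=O(p^{3/2})$ for $p\to+0$. Therefore $P=0$ and $\av{\mu\lambda}_+=0$. For any $\mu_0>0$ we can then write
\begin{equation}\label{D7}
\hat T(p)=-\frac{p}{1+p\mu_0}\av{(\mu_0-\mu)\,\lambda\,\frac{p\mu}{1+p\mu}}_+ .
\end{equation}

It remains to examine the sign of $\rho$. For real $p\neq0$ the numbers $k_\pm$ are complex conjugates. Thus $\rho$ is real and vanishes only if ${\rm Re}\,\gamma_+^{-1}=1$. Since $\gamma_+$ lies in the first quadrant, this means $\gamma_+^{-1}=1-i\beta$ with $\beta>0$, or
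\[
\frac{p^2}{z_+^2}=\frac{-i\beta(2-i\beta)}{(1-i\beta)^2}.
\]
Equating phases gives
\[
2\arctan\beta-\arctan(\beta/2)=\pi/2-2\arctan q .
\]
The left side increases strictly with $\beta$. So there is at most one $\beta$, and $\rho$ has at most one zero on the negative axis.

We can therefore choose $\mu_0$ such that $(\mu_0-\mu)\lambda$ has one sign. We take the zero of $\rho(-1/\mu)$ if this function changes sign in $(0,1)$, and $\mu_0=1$ otherwise. By Eq.(\ref{D7}), $|\hat T(p)|$ is then non-decreasing for $p>0$. But it tends to zero at infinity. Hence $\lambda=0$ almost everywhere, so $a\equiv0$ and the edge is specular. This completes the proof.

\section{On the magnetization in the clean limit}
We finally consider the diffuse edge for $q\to\infty$. Here ${\bm u}^{\rm out}$ is the constant vector ${\bm b}=\pi\av{\mu{\bm u}^{\rm in}}_+$, which is bounded by a $q$-independent multiple of $\|{\bm U}\|$. By Eqs.(\ref{D2}) and (\ref{D3}), $\psi_-$ is the sum of the edge term
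\[
\left[\mu(1+b_y)+ib_z+\frac{ic^2}{q\mu}\right]e^{-z_-y/\mu}\qquad(\mu>0)
\]
and a bulk term linear in ${\bm U}$. The angular moments of the bulk term are convolutions of ${\bm U}$ with the kernels $\pm\av{\mu^{n-1}e^{-z_-|y|/\mu}}_+$, $n\geq0$. These kernels tend to zero for $y\neq0$ by the Riemann-Lebesgue lemma. They are dominated by $\av{\mu^{-1}e^{-|y|/\mu}}_+$, which is integrable and square integrable. So the moments of the bulk term are $o(1)\|{\bm U}\|$, both in $L^2$ and uniformly in $y$. In particular,
\begin{align}\label{C1}
U_z={}&(1+b_y)\av{\mu e^{-y/\mu}\sin\frac{qy}\mu}_+
+b_z\av{e^{-y/\mu}\cos\frac{qy}\mu}_+\nonumber\\
&-\frac1q\av{\frac{c^2}\mu e^{-y/\mu}\left(1-\cos\frac{qy}\mu\right)}_++o(1)\|{\bm U}\| .
\end{align}
The third term is uniformly $O(q^{-1}\ln q)$.

The moments of the edge term also vanish in $L^2$. Up to errors $o(1)(1+\|{\bm U}\|)$ in this norm we are left with $U_z=0$, $b_z=0$ and
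\begin{equation}\label{C2}
U_y=j+\av{cu_t},\qquad \cL u_t=cU_y,\qquad
u_t^{\rm out}=cb_y,\qquad b_y=\pi\av{\mu cu_t^{\rm in}}_+ .
\end{equation}
The argument leading to Eq.(\ref{D1}), together with $\av{c^2}=1/2$, shows that the map $U_y\mapsto\av{cu_t}$ has norm at most $1/2$. Hence $\|{\bm U}\|$ stays bounded, $b_z\to0$, and $b_y$ converges to the value fixed by Eq.(\ref{C2}).

To find this value we write $u_t+h=(b_y-1)\eta$. Then $\cL\eta=cW$ with $W=\av{c\eta}$ and $\eta^{\rm out}=c$. The edge condition becomes $b_y=(b_y-1)r$, where $r=\pi\av{\mu c\eta^{\rm in}}_+$. We proceed as in Sec.~III and use $\av{\mu c^2/(1+p\mu)}=(1/2-k_0)/p$. This shows that $(1-k_0)(p\hat W-1)$ continues analytically into the left half plane, where it is $o(p)$. Since
\[
1-k_0=\frac{1+p}{X(p)}\,\frac{1-p}{X(-p)},
\]
the function $(1+p)(p\hat W-1)/X(p)$ is constant. Its derivative at $p=0$ gives $\hat W(0)=1/2-1/\pi$. Integrating $\av{\mu c\eta}'=-W/2$ we get $1/(3\pi)-r/\pi=\hat W(0)/2$. Thus $r=5/6-\pi/4$ and $1+b_y=(1-2r)/(1-r)$. In ordinary units Eq.(\ref{C1}) becomes
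\begin{equation}\label{C3}
\frac{S_z(y)}{S_0}=\frac{6\pi-8}{3\pi+2}\int_0^{\pi/2}\frac{d\theta}{\pi}\,
\sin\theta\;e^{-y/(l\sin\theta)}\sin\frac{y}{L_s\sin\theta}+o(1),
\end{equation}
uniformly in $y>0$.

The prefactor is about $0.95$. The integral behaves like $y/(2L_s)$ for $y\ll L_s$ and like $[L_s/(2\pi y)]^{1/2}\sin(y/L_s+\pi/4)$ for $L_s\ll y\ll l$. Electrons leave the edge with nearly the full bulk polarization but without drift. The Lorentz force then no longer compensates their precession out of the plane.

\section{Conclusions}
We have shown that the absence of the spin-Hall effect at a hard wall is a property of specular reflection alone. Every other edge of the class considered produces an out-of-plane magnetization, for every ratio $l/L_s$, although the edge conserves spin and the bulk carries no spin-Hall current. In dirty systems the boundary conditions acquire the source term in Eq.(\ref{B3}), which yields $S_z\sim S_0l^2/L_s^2$ over the distance $L_s$. In clean systems with a diffuse edge $S_z$ is of the order of $S_0$ and is given by Eq.(\ref{C3}).

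These results refer to the quasiclassical model with short-range impurities, which does not resolve Friedel oscillations. Within this model the statements of Secs.~IV and V are proved. Eq.(\ref{B3}) is the leading term of a systematic expansion, for which we have not given a bound on the remainder.

\end{document}
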